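\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\aq}{\langle q\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\title{Non-selfadjoint perturbations of operators with periodic flow in 2 dimensions. Exponentially accurate spectral asymptotics}
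\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider analytic non-selfadjoint perturbations, of strength $\eps$, of a selfadjoint $h$-pseudodifferential operator in dimension 2 with periodic classical flow. We determine the eigenvalues modulo $\cO(e^{-c/h})$, both inside the spectral band (away from saddle levels) and at its edges, uniformly for $Ch\le\eps\le 1/C$. If the unperturbed spectrum clusters in intervals of length $h^N$, the range becomes $Ch^N\le \eps\le 1/C$, and this is optimal up to the value of $C$. Subperiodic trajectories are allowed, and at the edges no condition is imposed on the imaginary part of the averaged perturbation.
\end{abstract}

\section{Introduction}

In \cite{HiSj1}, Hitrik and Sj\"ostrand studied operators $P_\eps=P_0+i\eps Q+\dots$ in dimension 2, where $P_0$ is selfadjoint and has a periodic classical flow. They showed that, modulo $\cO(h^\infty)$, the eigenvalues form a distorted lattice inside the spectral band and a distorted half-lattice at its edges. Their range is $h\ll\eps\le\cO(h^\delta)$, with $h^2$ as the lower bound when the subprincipal symbol of $P_0$ vanishes. Building on \cite{MeSj}, Sj\"ostrand \cite{Sj2} extended the lattice result, with the same remainder, to small $\eps$ independent of $h$. He asked whether the edges can also be treated in that range.

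Later works deal with vanishing averages \cite{HiSj2} and with a saddle point when $h^2\ll\eps\ll h^{1/2}$ \cite{HiSj3}. Values of $\eps$ below $h^2$ are reached in special situations in \cite{HiSj3}, and for selfadjoint perturbations in \cite{HaHiSj}. Exponentially accurate Bohr--Sommerfeld rules are known in dimension 1 \cite{Du,HiZw,DeLF,Re}, and there is an exact formula for certain perturbed harmonic oscillators with non-real frequency ratio \cite{GrVi}. To our knowledge, Sj\"ostrand's question has remained open, and the remainder in \cite{HiSj1,Sj2} has not been improved. The present work does both.

We use the setting of \cite{HiSj1,Sj2}. Let $M$ be $\R^2$ or a compact real-analytic surface with a positive analytic density. On $\R^2$, $P_\eps$ is the Weyl quantization of a symbol
\begin{equation}\label{symb}
P(x,\xi,\eps;h)\sim\sum_{j\ge0}h^jp_{j,\eps}(x,\xi),
\end{equation}
which is smooth in $\eps$, holomorphic in a tube around $\R^4$, and $\cO(m)$ there for an order function $m\ge1$. The expansion holds in the space of such functions, and $|p_{0,\eps}|\ge m/\cO(1)$ near infinity. On a compact surface, $P_\eps$ is an $h$-differential operator, elliptic for large $\xi$, whose coefficients have the corresponding properties. We assume that $P_0$ is selfadjoint. For $z,\eps,h$ small, $P_\eps-z$ is then Fredholm of index 0, and the eigenvalues near 0 satisfy $\Im z=\cO(\eps)$. We say that \eqref{symb} is an \emph{analytic symbol} if the remainder after $k$ terms is bounded by $\cO(1)^{k+1}k!\,h^k$. This is not assumed unless stated.

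Write $p_{0,\eps}=p+i\eps q+\cO(\eps^2)$. We assume that $p^{-1}(0)$ is connected, that $dp\ne0$ there, and that for small $E$ the $H_p$-flow on $p^{-1}(E)$ has a period $T(E)$, analytic in $E$. After dividing by an integer, $T(E)$ is the smallest common period. Individual trajectories may be shorter. Define $f$ by $f(0)=0$, $(f^{-1})'=T/2\pi$, and put
$$
\aq=\frac1{T(E)}\int_0^{T(E)}q\circ\exp(tH_p)\,dt\quad\text{on }p^{-1}(E).
$$

Let $N\ge1$ be an integer such that
\begin{equation}\label{HN}
\begin{gathered}
\text{$\Spec P_0$ is covered, near 0, by $\cO(1/h)$ intervals of length $h^N$,}\\
\text{or $N=2$ and the subprincipal symbol of $P_0$ vanishes.}
\end{gathered}
\end{equation}
One can always take $N=1$.

Fix $F_0\in\R$. We assume that each connected component $K$ of the set $\{p=0,\ \Re\aq=F_0\}$ is of one of two types.

\smallskip\noindent I) The differentials $dp$, $d\Re\aq$ are independent on $K$, so that $K$ is a torus. Near $K$, $\Im\aq$ is an analytic function of $p$ and $\Re\aq$.

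\smallskip\noindent II) $K$ is a closed trajectory along which $\Re\aq|_{p^{-1}(0)}$ has a local minimum or maximum with definite transversal Hessian.

\smallskip
A component is called \emph{active} if it is of type I, or if it is of type II and $\Im\aq|_{p^{-1}(0)}$ is also critical along it. When $\aq$ is real, all components are active.

The main result is Theorem \ref{main}. It says that for $C$ large and
\begin{equation}\label{range}
Ch^N\le\eps\le1/C,
\end{equation}
the eigenvalues of $P_\eps$ in
$$
\cR_C=\{z;\ |\Re z|<1/C,\ |\Im z-\eps F_0|<\eps/C\}
$$
are given, with multiplicities, by
$$
f_{K,h}(\xi_1)+\eps\,G_K(\xi,\eps,h^N/\eps;h)+\cO(e^{-c/h}).
$$
Here $K$ runs over the active components and $\xi$ over an explicit lattice or half-lattice. The function $G_K$ is holomorphic in $\xi$ and has a full expansion in $h$. It is an analytic symbol if \eqref{symb} is one.

Besides the remainder and the range, this removes three hypotheses made in \cite{HiSj1}: that $T(0)$ is the minimal period on the level set, that the level set is connected in case I, and that $\Im\aq$ is a function of $p$ and $\Re\aq$ in case II. Saddle values of $\Re\aq$ are not treated.

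The normal form is obtained by Kolmogorov's quadratic iteration. As in \cite{MeSj,Sj2,GrVi}, it converges because the frequency ratio is not real. We run it in a Banach algebra, related to the analytic symbols of \cite{BoKr}, where the half-lattice case is just a subalgebra. As in \cite{HiSj3}, exponentially small errors are then used to absorb exponentially large conjugations. No global deformation of phase space is needed.

The plan is as follows. Section \ref{S2} sets up the microlocal models. Section \ref{S3} shows that trajectories outside the active components do not contribute. Section \ref{S4} constructs the normal form, and Section \ref{S5} derives the quasi-eigenvalues from it. Section \ref{S6} treats the global problem and concludes with the theorem. Section \ref{S7} gives examples showing which hypotheses are necessary.

\section{Reduction near a torus or a closed trajectory}\label{S2}

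Let $K\subset p^{-1}(0)$ be a torus of type I or any closed trajectory. We attach to $K$ a model space, a set $\cL\subset\R^2$ and a group $\Gamma\subset\Z^2$. For vectors $\xi$, $n$ and multi-indices we use the $\ell^1$-norm.

\smallskip\noindent a) \emph{The torus case.} Take analytic action-angle variables, with actions $\xi$ vanishing on $K$. The flow of $f^{-1}(p)$ is $2\pi$-periodic, so $f^{-1}(p)=n\cdot\xi$ with $n\in\Z^2$. The vector $n$ is primitive, since otherwise analytic continuation would give a smaller common period. We may therefore assume that
\begin{equation}\label{qtor}
p=f(\xi_1),\qquad \aq=\aq(\xi)=c_0+\alpha\cdot\xi+\cO(|\xi|^2),
\end{equation}
where $\Re c_0=F_0$ and $\Re\alpha_2\ne0$. With the actions $S\in\R^2$ and Maslov indices $k_0\in\Z^2$ of the basic cycles, put
\begin{equation}\label{Ltor}
\cL=\{h(k-k_0/4)-S/2\pi;\ k\in\Z^2\},\qquad\Gamma=\Z^2 .
\end{equation}
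The standard Bargmann transform gives complex variables $(y,\eta)$ with $\eta=\xi$. Put $Y=(\R/2\pi\Z)^2$, $\Phi=|\Im y|^2/2$, and $e_\xi=e^{i\xi\cdot y/h}$ for $\xi\in\cL$. We also write $t=y_1$, $\tau=\eta_1$.

\smallskip\noindent b) \emph{The trajectory case.} Let $T(0)/\nu$ be the minimal period of $K$. There are analytic symplectic coordinates $(t,\tau,\rho)\in T^*S^1\times\R^2$ near $K$, and an integer $\ell$ prime to $\nu$, such that
$$
p=f(\nu\tau+\ell I),\qquad I=|\rho|^2/2 .
$$
This is the local normal form of a Hamiltonian circle action \cite{GuSt}. Its proof, by the slice theorem and Moser's deformation argument, preserves analyticity.

We pull back by the $\nu$-fold symplectic covering
$$
(t,\tau,\rho)\mapsto\big(\nu t,\ (\tau-\ell I)/\nu,\ \exp(\ell tH_I)\rho\big),
$$
after which $p=f(\tau)$. The covering is quantized by $u(t,\cdot)\mapsto e^{i\ell tI^w/h}u(\nu t,\cdot)$, which intertwines $\nu hD_t+\ell I^w$ with $hD_t$. With the action $S$ and Maslov index $k_0$ of $K$, put
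\begin{equation}\label{Ltraj}
\cL=\Big\{\xi;\ \xi_1=\nu\Big(h\big(k_1-\tfrac{k_0}4\big)-\tfrac S{2\pi}\Big)+\ell\xi_2,\ \ \xi_2=h\big(k_2+\tfrac12\big),\ k\in\Z\times\N\Big\},
\end{equation}
and $\Gamma=\{n\in\Z^2;\ n_1\equiv\ell n_2 \bmod\nu\}$.

Next we apply Bargmann transforms in $t$ and in the transversal variable. We get variables $y=(t,w)$, $\eta=(\tau,-i\omega)$, so that $\omega$ is quantized by $h\partial_w$. Put $Y=S^1\times\{0\}$ and $\Phi=(\Im t)^2/2+\Phi_1(w)$. The standard transversal transform has $\Phi_1=|w|^2/2$ and turns $I$ into $w\omega$. It sends the $k$-th Hermite function to a multiple of $w^k$. The pulled back functions therefore expand in the modes
$$
e_\xi=e^{i\xi_1t/h}(w/\varrho)^{k_2},\qquad\xi\in\cL,
$$
where the normalizing constant $\varrho>0$ will be fixed in Section \ref{S5}.

If $K$ is active, we choose the transversal transform so that
\begin{equation}\label{qtraj}
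\aq=c_0+\alpha_1\tau+\alpha_2w\omega+(\text{terms of weight}\ge3),
\end{equation}
with $\Re c_0=F_0$ and $\Re\alpha_2\ne0$. Here $w,\omega$ have weight 1 and $\tau$ has weight 2. To see that this is possible, let $q_2(\rho)$ be the transversal quadratic part of $\aq$. Its real part is definite, and it is invariant under rotation by the angle $2\pi\ell/\nu$. If $\nu\ge3$, it is thus a multiple of $I$ and the standard transform works. If $\nu\le2$, we use \cite[Proposition 2.1]{HiSjVi}. It provides a Bargmann transform with quadratic phase, turning $q_2$ into $\alpha_2w\omega$ with $\Re\alpha_2\ne0$, and with $\Phi_1$ a positive definite quadratic form. This transform preserves parity, so the modes are still indexed by $\cL$.

\medskip
In both cases the real phase space has become $\{\eta=\frac2i\partial\Phi(y)\}$, we have $\Phi\asymp\dist(y,Y)^2$, and $\aq$ is the mean of $q$ with respect to $t$. Let $Y_b$ be the complex $b$-neighborhood of $Y$, and $|g|_b=\sup_{Y_b}|g|$.

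For a small $\sigma\in(0,1/4]$, a \emph{symbol} will mean a bounded holomorphic function on $\{|\Im y_j|<4\sigma,\ |\eta_j|<4\sigma\}$ that is periodic in the angles. In case b) we replace $|\Im y_2|$ by $|w|$, and require invariance under the deck transformations. Symbols are quantized as in \cite{Sj1}:
\begin{equation}\label{Op}
a(y,hD)g(y)=\Big(\frac A{\pi h}\Big)^2\int_{|v_j|<b_1}e^{(iv\cdot\eta_0-A\,v\cdot\bar v)/h}\,a(y,\eta_0+iA\bar v)\,g(y-v)\,L(dv).
\end{equation}
Here $A$ is large in terms of $\Phi$, $Ab_1\le\sigma$, $y\in Y_{b_2}$ and $|\eta_0|\le b_2$, with $b_2\ll b_1\ll b_0$. The function $g$ is holomorphic in $Y_{b_0}$. If $|g|\le e^{\Phi/h}$, Stokes' formula shows that a change of $\eta_0$ alters \eqref{Op} by $\cO(e^{-c/h})$. Taking $\eta_0=0$, we also see that \eqref{Op} is then bounded by
\begin{equation}\label{Opbd}
\cO(1)\,e^{\cO(1)\dist(y,Y)^2/h}\sup_{|\eta_j|\le\sigma}|a(y,\eta)| .
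\end{equation}

The next proposition collects the known facts of analytic microlocal analysis that we use. Norms without an index are $L^2(M)$-norms.

\begin{prop}\label{known}
There are $c>0$, a linear map $\cT$ from $L^2(M)$ to the holomorphic functions near $\overline{Y_{b_0}}$ that expand in the modes $e_\xi$, $\xi\in\cL$, a linear map $\cS$ in the opposite direction, and a symbol $\widetilde P_\eps$, with the following properties for small $h$.

\smallskip\noindent{\rm(i)} $|\cT u|\le e^{\Phi/h}\|u\|$. For every $b>0$ there is a neighborhood $V$ of $K$ such that
$$\|\chi(x,hD)u\|\le h^{-\cO(1)}|\cT u|_b+\cO(h^\infty)\|u\|,\qquad\chi\in C_0^\infty(V).$$

\noindent{\rm(ii)} $\|\cS g\|\le h^{-\cO(1)}|g|_{b_0}$ and $|\cT\cS g-g|_{b_2}\le e^{-c/h}|g|_{b_0}$. If $\cT'$ belongs to another component and the neighborhoods are small, then $|\cT'\cS g|_{b_2}\le e^{-c/h}|g|_{b_0}$.

\smallskip\noindent{\rm(iii)} For every symbol $E$, and $u$ in the domain of $P_\eps$,
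$$|E(y,hD)\cT P_\eps u-(E\#\widetilde P_\eps)(y,hD)\cT u|_{b_2}\le\cO(e^{-c/h})\|u\|,$$
where $\#$ is the composition of symbols.

\smallskip\noindent{\rm(iv)} $\widetilde P_\eps$ is smooth in $\eps$ and has an expansion in powers of $h$, with leading term $p_{0,\eps}$ in the new variables. It is an analytic symbol if \eqref{symb} is one. If the subprincipal symbol of $P_0$ vanishes, then $\widetilde P_0=f(\tau)+\cO(h^2)$.
\end{prop}

Indeed, \cite[Theorem 2.4]{HiSj1} quantizes our real canonical coordinates by an analytic Fourier integral operator $U$. It is microlocally unitary modulo $\cO(e^{-c/h})$, has the Floquet multipliers used in \eqref{Ltor} and \eqref{Ltraj}, and satisfies Egorov's theorem modulo $\cO(h^2)$. Up to a power of $h$, $\cT$ is $U^{-1}$ followed by the pull-back in case b) and by the Bargmann transforms, and $\cS$ is a microlocal inverse. Then (i)--(iv) are the mapping, composition and Egorov theorems for analytic Fourier integral operators; see \cite{Sj1} and \cite[Sections 2.5--2.7]{HiSj4}. All these properties persist when $\cT$ is composed with an elliptic analytic pseudodifferential operator, except the last assertion in (iv), for which no such modification will be made.

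\begin{lemma}\label{cluster}
Under assumption \eqref{HN} we can arrange that
\begin{equation}\label{Ptilde}
\widetilde P_\eps=f_h(\tau)+\eps\big(iq+R(y,\eta,\eps,\lambda;h)\big),\qquad \lambda=h^N/\eps .
\end{equation}
Here $f_h=f+\sum_{0<j<N}h^jf_j$ is real for real $\tau$. The symbol $R$ is smooth in $(\eps,\lambda)$, has an expansion in $h$, and is $\cO(\eps+\lambda+h)$. If $N=1$, or in the second case of \eqref{HN}, $f_h=f$.
\end{lemma}

\begin{proof}
It suffices to get $\widetilde P_0=f_h(\tau)+\cO(h^N)$. In the two cases mentioned last, this is (iv). Otherwise, suppose that $\widetilde P_0=f_h(\tau)+h^jp_j+\cO(h^{j+1})$ for some $1\le j<N$, with $f_h$ real. Conjugation by the operator with symbol $\exp(h^{j-1}b)$ replaces $p_j$ by $p_j+if'\partial_tb$. So we can make $p_j=p_j(\tau,\rho)$ independent of $t$, where $\rho$ denotes the remaining pair of variables.

Let $\xi_1$ be the first coordinate of a point of $\cL$, and let $\rho$ be real, with $\rho\neq0$ in case b). Take the product of $e^{i\xi_1t/h}$ and a Gaussian wave packet at $\rho$, symmetrized under the deck group. This is a quasimode, and it shows that $f_h(\xi_1)+h^jp_j(\xi_1,\rho)$ lies within $\cO(h^{j+1/2})$ of $\Spec P_0$. Hence $p_j$ is real. If it depended on $\rho$, these numbers would fill a set of measure at least $h^{j-1}/\cO(1)$. By \eqref{HN}, however, the $\cO(h^{j+1/2})$-neighborhood of the spectrum has measure $\cO(h^{j-1/2})$ near 0. Thus $p_j=f_j(\tau)$, and we continue by induction.
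\end{proof}

From now on we assume \eqref{range} and $z\in\cR_C$. Notice that $\eps,\lambda,h$ and $|z|$ all tend to 0 as $C\to\infty$. This is the limit to which $o(1)$ refers.

\section{Estimates near the other trajectories}\label{S3}

\begin{prop}\label{inactive}
Let $K\subset p^{-1}(0)$ be a closed trajectory not contained in an active component. For every $\delta>0$ there are $b,c'>0$ such that, for $C$ large enough,
$$
|\cT u|_b\le e^{\delta/h}\|(P_\eps-z)u\|+e^{-c'/h}\|u\| .
$$
\end{prop}

\begin{proof}
\emph{A transversal weight.} Let $q_0(w,\omega)=\aq|_{\tau=0}$. For a real linear form $\varphi(w)$ and small $\vartheta>0$, put
$$
\psi=\Phi_1+\vartheta|w|^2+\vartheta^{3/2}\varphi,\qquad\omega(w)=2\partial_w\psi .
$$
We claim that for a suitable $\varphi$, a small $b_3>0$ and all small $\vartheta$,
\begin{equation}\label{noncrit}
|\Re q_0(w,\omega(w))-F_0|\ge\vartheta^{3/2}/2,\qquad|w|\le b_3 .
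\end{equation}
If $\Re q_0(0)\ne F_0$, take $\varphi=0$. Otherwise $K$ is an inactive component of type II, say a minimum. On the real plane $\omega=2\partial_w\Phi_1$, the form $dq_0(0)$ is then purely imaginary and non-zero. Since $w$ is a complex coordinate on that plane, $dq_0(0)$ is not a multiple of $dw$. So $\partial_\omega q_0(0)\ne0$, and we can choose $\varphi$ with $\Re(2\partial_w\varphi\,\partial_\omega q_0(0))=1$. Taylor's formula gives
$$
\Re q_0(w,\omega(w))-F_0\ge|w|^2/\cO(1)+\vartheta^{3/2}-\cO(\vartheta|w|+\vartheta^2),
$$
and \eqref{noncrit} follows. (This is the subelliptic mechanism of \cite{DeSjZw}.)

\emph{A first order equation.} Let $\zeta=f_h^{-1}(z)$, $E(\tau)=(\tau-\zeta)/(f_h(\tau)-z)$ and $g=\cT u$. By Proposition \ref{known} (iii), \eqref{Ptilde} and \eqref{Opbd},
\begin{equation}\label{first}
|(hD_t-\zeta+\eps Q(y,hD))g|_{b_3}\le e^{\delta/2h}\|(P_\eps-z)u\|+\cO(e^{-c/h})\|u\|,
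\end{equation}
if $b_3$ is small enough. Here $Q=iE(\tau)q+o(1)$.

\emph{The maximum point.} Let $\Psi_1(\Re t,w)$ be a smooth periodic function which, for $|w|\le b_3$, solves
$$
f'(0)\,\partial_{\Re t}\Psi_1=\Re(q-\aq)\quad\text{evaluated at }(\Re t,\ \tau=0,\ w,\ \omega(w)).
$$
Put $\Psi=(\frac12+\vartheta)(\Im t)^2+\psi+\eps\Psi_1$. For $\eps\le\vartheta^2$ we have $\Psi-\Phi=\vartheta\dist(y,Y)^2+\cO(\vartheta^{3/2})$. Let $|g|e^{-\Psi/h}$ attain its maximum $\mu$ over $\overline{Y_{b_0}}$ at $y_*$. If $y_*\notin Y_{b_3}$ and $\vartheta$ is small, then $\mu\le e^{-\vartheta b_3^2/2h}\|u\|$.

Suppose that $y_*\in Y_{b_3}$, and put $\eta_*=\frac2i\partial\Psi(y_*)$. Since $y_*$ is a maximum point,
$$
hDg(y_*)=\eta_*g(y_*),\qquad|e^{iv\cdot\eta_*/h}g(y_*-v)|\le|g(y_*)|\,e^{\cO(|v|^2)/h}.
$$
Use \eqref{Op} with $\eta_0=\eta_*$, and replace $Q(y_*,\eta_*+iA\bar v)$ by $Q(y_*,\eta_*)+\cO(|v|)$. The mean value property shows that the function on the left of \eqref{first} takes at $y_*$ the value
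\begin{equation}\label{value}
\big(\tau_*-\zeta+\eps Q(y_*,\eta_*)+\cO(\eps h^{1/2})\big)g(y_*)+\cO(e^{-c/h})\|u\| .
\end{equation}
If $|\tau_*-\zeta|/\eps$ exceeds a large constant, the factor in front of $g(y_*)$ has modulus at least $\eps$. Otherwise $\tau_*=o(1)$. Now
$$
\tau_*=-(1+2\vartheta)\Im t_*-i\eps\,\partial_{\Re t}\Psi_1,\qquad\Im\zeta=\eps(F_0+o(1))/f'(0).
$$
So $\Im t_*=o(1)$, and the imaginary part of that factor is
$$
\frac\eps{f'(0)}\big(\Re q_0(w_*,\omega(w_*))-F_0+o(1)\big).
$$
By \eqref{noncrit}, the factor has modulus at least $\eps\vartheta^{3/2}/\cO(1)$ in all cases. Since $\eps\ge h^N$ and $\Psi\ge-\cO(\vartheta^{3/2})$, \eqref{first} and \eqref{value} give
$$
\mu\le e^{\cO(\vartheta^{3/2})/h}\big(e^{\delta/2h}\|(P_\eps-z)u\|+e^{-c/h}\|u\|\big).
$$

Finally, $|g|_\vartheta\le e^{\cO(\vartheta^{3/2})/h}\mu$. The proposition follows with $b=\vartheta$ small enough.
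\end{proof}

\section{Normal forms in a Banach algebra}\label{S4}

Let $K$ be active. We introduce a small scale $r>0$, independent of $h$. Constants written $\cO(1)$ will be independent of $r$.

Let $\hbar$ and $\ve$ be complex variables, later to be set equal to $h$ and $\eps$. For $\sigma\le s\le3\sigma$ and $d\in\N$, put
$$
\Omega_d(s)=\{(\xi,\hbar,\ve)\in\C^4;\ |\xi|+d|\hbar|<sr,\ \ (1+d)\dist(\ve,[-r^3,r^3])<r^3\}.
$$
Let $\cA_s$ be the Banach space of families $a=(a_{d,n})$, indexed by $d\in\N$ and $n\in\Gamma$ with $|n|\le d$, such that $a_{d,n}$ is holomorphic in $\Omega_d(s)$ and
$$
\|a\|_s=\sum_{d,n}e^{sd}\sup_{\Omega_d(s)}|a_{d,n}|<\infty .
$$
In the trajectory case we also require that
\begin{equation}\label{half}
a_{d,n}=0\ \text{ on }\ \xi_2=(k+\tfrac12)\hbar,\quad\text{whenever } k\in\N,\ k+n_2<0 .
\end{equation}
One should think of $a_{d,n}(\xi)$ as a matrix element from $\xi$ to $\xi+\hbar n$. Then \eqref{half} says that the half-lattice is invariant. We call $a$ \emph{diagonal} if only components with $n=0$ occur. Functions of $(\xi,\ve)$ are regarded as diagonal elements with $d=0$.

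Define
$$
(ab)_{d,n}(\xi)=\sum_{d'+d''=d,\ n'+n''=n}a_{d',n'}(\xi+\hbar n'')\,b_{d'',n''}(\xi).
$$
Since $|n''|\le d''$, the shift $\xi\mapsto\xi+t\hbar n''$, $0\le t\le1$, maps $\Omega_{d'+d''}(s)$ into $\Omega_{d'}(s)$. Hence $\|ab\|_s\le\|a\|_s\|b\|_s$. Condition \eqref{half} is preserved: if $k+n_2'+n_2''<0$, the second factor vanishes when $k+n_2''<0$, and the first one vanishes otherwise.

Put $\ad_ab=\{a,b\}=\frac i\hbar(ab-ba)$. The contribution of $a_{d',n'}$ and $b_{d'',n''}$ to $\{a,b\}$ is
$$
i\,b_{d'',n''}\int_0^1n''\cdot\nabla_\xi a_{d',n'}(\xi+t\hbar n'')\,dt-i\,a_{d',n'}\int_0^1n'\cdot\nabla_\xi b_{d'',n''}(\xi+t\hbar n')\,dt .
$$
The Cauchy inequalities and the bound $de^{-\theta d}\le1/(e\theta)$ therefore give
$$
\|\{a,b\}\|_s\le\frac{\|a\|_{s+\theta_1}\|b\|_{s+\theta_2}}{r\theta_1\theta_2}.
$$
Applying this $k$ times with $\theta_1=\theta$ and $\theta_2=\theta/k$, we get
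\begin{equation}\label{Lie}
\frac1{k!}\|\ad_B^ka\|_s\le\Big(\frac{e\|B\|_{s+2\theta}}{r\theta^2}\Big)^k\|a\|_{s+\theta}.
\end{equation}

\begin{prop}\label{NF}
Let $Z_0=i(c_0+\alpha\cdot\xi)$ with $\Re\alpha_2\ne0$, and let
$$
a_0=f_h(\xi_1)+\ve(Z_0+Q+R_0),
$$
where $f_h$ is holomorphic and bounded, with $f_h'=f'(0)+\cO(r)$, for $|\xi_1|<3\sigma r$. Assume that $\|Q\|_{3\sigma}=\cO(1)$, that $Q_{d,n}=0$ when $n_1=0$, and that $\|R_0\|_{3\sigma}=\cO(r^{6/5})$.

If $r$ is small enough, there are $B_0,B_1,\dots$ and a diagonal $Z$ such that the sequence $a_{j+1}=e^{\ad_{B_j}}a_j$ converges in $\cA_\sigma$ to $f_h+\ve Z$. The curves $e^{t\ad_{B_j}}a_j$, $0\le t\le1$, are uniformly bounded in $\cA_\sigma$, and
\begin{equation}\label{NFest}
\sum_j\|B_j\|_\sigma+\|Z-Z_0\|_\sigma+r\|\nabla_\xi(Z-Z_0)\|_\sigma=\cO(r^{6/5}).
\end{equation}
Moreover, $Z$ depends holomorphically on $(f_h,R_0)$.
\end{prop}

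\begin{proof}
If $\{B,X\}=-\ve U$, then
\begin{equation}\label{step}
e^{t\ad_B}(X+\ve V)=X+\ve(V-tU)+\ve\sum_{k\ge1}\frac{t^k}{k!}\ad_B^k\Big(V-\frac{tU}{k+1}\Big).
\end{equation}
Put $f_{[n]}=\int_0^1f_h'(\xi_1+t\hbar n_1)\,dt=f'(0)+\cO(r)$, so that $\{B,f_h\}_{d,n}=-in_1f_{[n]}B_{d,n}$.

\emph{Averaging.} Take $(B_0)_{d,n}=\ve Q_{d,n}/(in_1f_{[n]})$. Then $\|B_0\|_{3\sigma}=\cO(r^3)$. We apply \eqref{step} with $X=f_h$, $U=Q$, $V=Z_0+Q+R_0$, and use \eqref{Lie}. This gives $a_1=f_h+\ve(Z_1+R_1)$, with $Z_1=Z_0$ and $\|R_1-R_0\|_{2\sigma}=\cO(r^2)$.

\emph{The divisors.} For $n\ne0$ put $\Delta_n=n_1f'(0)+i\ve\,\alpha\cdot n$. Let first $\ve$ be real. The imaginary part of $\Delta_n$ gives $|\ve n_2|\le\cO(1)(|\Delta_n|+|\ve n_1|)$, and the real part gives $|n_1|\le\cO(1)(|\Delta_n|+|\ve||n|)$. Since $\ve$ is small,
\begin{equation}\label{div}
|n_1|+|\ve||n|\le\cO(1)|\Delta_n| .
\end{equation}
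If $n_1\ne0$, this persists in $\Omega_d$ for $d\ge|n|$, because there $|n|\dist(\ve,[-r^3,r^3])<r^3$. If $n_1=0$, then $\ve/\Delta_n=1/(i\alpha_2n_2)$. In both cases $n_1/\Delta_n$ and $\ve|n|/\Delta_n$ are holomorphic and $\cO(1)$.

\emph{The homological equation.} Let $Z'$ be diagonal, with $\|\nabla_\xi Z'\|_s$ smaller than a suitable constant, and let $X=f_h+\ve(Z_0+Z')$. For fixed $n\ne0$,
$$
\{B,X\}_{\cdot,n}=-i\big(n_1f_{[n]}+i\ve\,\alpha\cdot n+\ve\mathcal N_n\big)B_{\cdot,n},
$$
where
$$
(\mathcal N_nB)_d=\sum_{d'+d''=d}B_{d'',n}\int_0^1n\cdot\nabla_\xi Z'_{d',0}(\xi+t\hbar n)\,dt .
$$
The operator $\mathcal N_n$ has norm at most $|n|\|\nabla_\xi Z'\|_s$ and preserves \eqref{half}. If $U$ has no diagonal part, the equation $\{B,X\}=-\ve U$ is therefore solved by the Neumann series
$$
B_{\cdot,n}=-i\Big(1+\frac{n_1}{\Delta_n}(f_{[n]}-f'(0))+\frac\ve{\Delta_n}\mathcal N_n\Big)^{-1}\frac\ve{\Delta_n}U_{\cdot,n},
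$$
and $\|B\|_s\le\cO(1)\|U\|_s$.

\emph{The iteration.} Let $s_j=\sigma(1+2^{1-j})$ for $j\ge1$. Suppose that $a_j=f_h+\ve(Z_j+R_j)$ with $Z_j$ diagonal, and put $\mu_j=\|R_j\|_{s_j}/r$. Let $U$ be the off-diagonal part of $R_j$, and let $B_j$ solve $\{B_j,f_h+\ve Z_j\}=-\ve U$. Put $Z_{j+1}=Z_j+R_j-U$, and let $R_{j+1}$ be the series in \eqref{step} with $V=R_j$, $t=1$. By \eqref{Lie} with $2\theta=s_j-s_{j+1}$, and by the Cauchy inequalities,
$$
\|B_j\|_{s_j}\le\cO(1)r\mu_j,\qquad\mu_{j+1}\le\cO(1)4^j\mu_j^2,\qquad\|\nabla_\xi(Z_{j+1}-Z_j)\|_{s_{j+1}}\le\cO(1)2^j\mu_j .
$$
These hold as long as $4^j\mu_j$ and $\|\nabla_\xi(Z_j-Z_0)\|_{s_j}$ are small. Since $\mu_1=\cO(r^{1/5})$, induction gives $\mu_j\le8^{1-j}\mu_1$ and verifies both conditions. Summing, we get \eqref{NFest} and the convergence. The bound on the curves follows from \eqref{step}. Each step is holomorphic in $(f_h,R_0)$, and the convergence is uniform.
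\end{proof}

\section{Quasi-eigenvalues in the torus and extreme cases}\label{S5}

We keep $K$ active and put
$$
\varrho=r^{3/5},\qquad r'=r^{11/10},\qquad\delta=r^{21/20},\qquad\gamma=\sigma^2r/2 .
$$
Thus $\varrho^2=r^{6/5}\ll r'$ and $r'\log(1/r)\ll\delta\ll\gamma$. We take $C$ so large, depending on $r$, that $\eps,\lambda,h\le r^3$, and that the fixed powers of $1/h$ which occur are at most $e^{\delta/h}$.

\medskip\noindent\emph{Matrices.} Let $\cL_r=\{\xi\in\cL;\ |\xi|<\sigma r/2\}$. Functions on $\cL_r$ carry the sup norm and are extended by 0. For $a\in\cA_\sigma$ define the matrix $[a]$ by
$$
([a]v)(\xi)=\sum_{dh<\sigma r/2}\ \sum_n a_{d,n}(\xi-hn,h,\eps)\,v(\xi-hn),\qquad\xi\in\cL_r .
$$
Let $\Theta$ be multiplication by $e^{-\sigma|\xi|/h}$. The matrices $[a]$ and $\Theta^{\pm1}[a]\Theta^{\mp1}$ have norm at most $\|a\|_\sigma$. Moreover,
\begin{equation}\label{defect}
\|\Theta([a][b]-[ab])\|\le e^{-\gamma/h}\|a\|_\sigma\|b\|_\sigma .
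\end{equation}
Indeed, a pair $a_{d',n'}$, $b_{d'',n''}$ contributes to row $\xi$ of the difference in only two cases. The first is that $(d'+d'')h\ge\sigma r/2$, and then $1\le e^{\sigma(d'+d'')}e^{-\gamma/h}$. The second is that the intermediate point $\xi-hn'$ is not in $\cL_r$. If it is not in $\cL$, the term vanishes by \eqref{half}. If it is in $\cL$, then $|\xi|+hd'\ge\sigma r/2$, so $e^{-\sigma|\xi|/h}\le e^{\sigma d'}e^{-\gamma/h}$.

\medskip\noindent\emph{From symbols to the algebra.} Expand a symbol in monomials, $a=\sum a_\fm\fm$. To each $\fm$ we assign an element $\iota\fm$ with a single component $(d,n)$.
\begin{itemize}
\item In the torus case, $\fm=e^{in\cdot y}\eta^\beta$. We put $d=|n|+|\beta|$ and $(\iota\fm)_{d,n}=\xi^\beta$.
\item In the trajectory case, $\fm=e^{in_1t}w^l\tau^{\beta_1}\omega^{\beta_2}$. We put $n_2=l-\beta_2$, $d=|n_1|+l+|\beta|$, and
$$(\iota\fm)_{d,n}=\varrho^{n_2}\xi_1^{\beta_1}\prod_{0\le j<\beta_2}\big(\xi_2-(j+\tfrac12)\hbar\big).$$
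Deck invariance gives $n\in\Gamma$, and \eqref{half} is clear.
\end{itemize}
In both cases the differential operator with symbol $\fm$ maps $e_\xi$ to $(\iota\fm)_{d,n}(\xi,h)\,e_{\xi+hn}$.

In the trajectory case, the Cauchy inequalities give
$$|a_\fm|\le\sup|a|\,e^{-4\sigma|n_1|}(4\sigma)^{-l-|\beta|},$$
while on $\Omega_d(3\sigma)$,
$$|(\iota\fm)_{d,n}|\le\varrho^lr^{\beta_1}(r/\varrho)^{\beta_2}\le(r^{2/5})^{l+2\beta_1+\beta_2}.$$
Hence $\|\iota a\|_{3\sigma}\le\cO(1)\sup|a|$, and this improves to $\cO(r^{6/5})\sup|a|$ if $a$ contains only terms of weight $\ge3$. In the same way, the first bound holds in the torus case, and it improves to $\cO(r^2)\sup|a|$ if $a=\cO(|\eta|^2)$.

We define $a_0$ as in Proposition \ref{NF}, with
$$
Q=\iota(iq-i\aq),\qquad R_0=\iota\big(R+i\aq-i(c_0+\alpha_1\tau+\alpha_2\widehat\xi_2)\big).
$$
Here $\widehat\xi_2=\eta_2$ in the torus case and $\widehat\xi_2=w\omega+h/2$ in the trajectory case, so that $[\iota\widehat\xi_2]=[\xi_2]$. By \eqref{qtor}, \eqref{qtraj} and Lemma \ref{cluster}, the hypotheses of the proposition hold. The matrices $[a_0]$ and $[\iota\widetilde P_\eps]$ differ only by the tail, of degree $\ge\sigma r/2h$, of the Taylor series of $f_h$. This tail is $\cO(e^{-\gamma/h})$.

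Let $\cF u(\xi)$, $\xi\in\cL_r$, be the coefficient of $e_\xi$ in $\cT u$. It is a Fourier coefficient on the torus $Y^\varrho$, defined as $Y$ in case a) and as $\{t\in\R/2\pi\Z,\ |w|=\varrho\}$ in case b). So $\|\cF\|\le e^{\cO(\varrho^2)/h}$.

\begin{lemma}\label{coeff}
We have $\|\Theta(\cF P_\eps u-[a_0]\cF u)\|\le e^{(\cO(\delta)-\gamma)/h}\|u\|$.
\end{lemma}

\begin{proof}
By Proposition \ref{known} (iii), and since $\gamma\ll c$, it suffices to compare the Fourier coefficients of $\widetilde P_\eps(y,hD)\cT u$ on $Y^\varrho$ with $[\iota\widetilde P_\eps]\cF u$. Use \eqref{Op} with $\eta_0=0$, and expand $\widetilde P_\eps$ in monomials. By \eqref{Opbd}, the term $\fm$ is bounded on $Y^\varrho$ by
\begin{equation}\label{mon}
\cO(1)\,e^{-4\sigma d}e^{\cO(\varrho^2)/h}\|u\| .
\end{equation}
So the terms with $dh\ge\sigma r/2$ satisfy the required estimate.

Integration in polar coordinates shows that \eqref{Op} quantizes $\eta^\beta$ as $c_\beta(hD)^\beta$, where
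$$
c_\beta=\prod_{j=1,2}\frac1{\beta_j!}\int_0^{Ab_1^2/h}s^{\beta_j}e^{-s}\,ds,\qquad0\le1-c_\beta\le2^{|\beta|+2}e^{-Ab_1^2/2h}.
$$
For $dh<\sigma r/2$ and $r$ small, we may thus replace $c_\beta$ by 1. The coefficient at $\xi$ of the term $\fm$ then agrees with the corresponding term of $[\iota\widetilde P_\eps]\cF u$, unless $\xi-hn\in\cL\setminus\cL_r$. In that case the latter term is 0, the former is bounded by \eqref{mon}, and $e^{-\sigma|\xi|/h}\le e^{\sigma d}e^{-\gamma/h}$. Summing over $\fm$ gives the lemma.
\end{proof}

\noindent\emph{The conjugation.} With $B_j$ and $Z$ from Proposition \ref{NF}, put
$$
W=\lim_{j\to\infty}e^{i[B_j]/h}\cdots e^{i[B_0]/h},\qquad D=[f_h+\ve Z].
$$
By \eqref{NFest}, the matrices $W$, $W^{-1}$ and their conjugates by $\Theta^{\pm1}$ have norm at most $e^{\cO(r^{6/5})/h}$. The same holds for the partial products.

Let $a_j(t)=e^{t\ad_{B_j}}a_j$. The derivative of $e^{i(1-t)[B_j]/h}[a_j(t)]e^{it[B_j]/h}$ is
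$$
e^{i(1-t)[B_j]/h}\Big([\{B_j,a_j(t)\}]-\frac ih\big([B_j][a_j(t)]-[a_j(t)][B_j]\big)\Big)e^{it[B_j]/h}.
$$
By \eqref{defect}, $\Theta$ times the middle factor has norm $\cO(h^{-1})e^{-\gamma/h}\|B_j\|_\sigma$. We integrate in $t$ and sum over $j$ to get $\|\Theta(DW-W[a_0])\|\le e^{(\cO(\delta)-\gamma)/h}$. Together with Lemma \ref{coeff}, this gives
\begin{equation}\label{intertw}
\|\Theta(W\cF P_\eps u-DW\cF u)\|\le e^{(\cO(\delta)-\gamma)/h}\|u\| .
\end{equation}
The matrix $D$ is diagonal. Its entries are the \emph{quasi-eigenvalues}
\begin{equation}\label{quasi}
\widehat P(\xi)=f_h(\xi_1)+\eps\,G(\xi,\eps,\lambda;h),\qquad G=\sum_{dh<\sigma r/2}Z_{d,0}(\xi,h,\eps).
\end{equation}

\begin{prop}\label{Gprop}
The function $G$ is holomorphic in $|\xi|<\sigma r/4$ and smooth in $(\eps,\lambda)$ near $(0,0)$. In the space of such functions,
$$G\sim\sum_{j\ge0}h^jG_j(\xi,\eps,\lambda).$$
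It is an analytic symbol if \eqref{symb} is one. In the torus case $G_0(\xi,0,0)=i\aq(\xi)$, and in the trajectory case $G_0(\xi,0,0)=i(c_0+\alpha\cdot\xi)+\cO(|\xi|^2)$. Finally,
\begin{equation}\label{sep}
|\widehat P(\xi)-\widehat P(\xi')|\ge\eps|\xi-\xi'|/\cO(1)\quad\text{for real }\xi,\xi' .
\end{equation}
\end{prop}

\begin{proof}
First freeze the data $(f_h,R_0)$. For $|\xi|<\sigma r/4$, $Z_{d,0}$ is holomorphic in $|\hbar|<3\sigma r/(4d)$. If $dh<\sigma r/2$, its Taylor remainder of order $k$ at $\hbar=h$ is at most $3(2dh/\sigma r)^k\sup|Z_{d,0}|$. If $dh\ge\sigma r/2$, its Taylor polynomial of degree $k-1$ is at most $k(2dh/\sigma r)^k\sup|Z_{d,0}|$. Since $d^k\le k!\,\sigma^{-k}e^{\sigma d}$, the sum in \eqref{quasi} has an expansion in $h$, linear in $Z$, with remainders bounded by $C_r^{k+1}k!\,h^k\|Z\|_\sigma$. Each derivative in $\ve$ costs a factor $\cO_r(1+d)$, so the expansion can be differentiated.

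Now $Z$ is a holomorphic function of $(f_h,R_0)$. These data are smooth in $(\eps,\lambda)$ and have expansions in $h$. Composition with a holomorphic map preserves both properties, and it preserves the analytic symbol bounds. This proves the first assertions.

To find $G_0(\xi,0,0)$, put $\eps=\lambda=h=0$ in the data and restrict the iteration to $\ve=\hbar=0$. Then $B_0=0$. In the torus case $R_1$ is diagonal, so the iteration stops and gives $i\aq$. In the trajectory case, assign to the term $\xi^\beta$ of a component $(d,n)$ the weight $2|\beta|+n_2$. Then $R_1$ has weight $\ge3$. Solving the homological equation does not lower the weight, and the bracket adds weights and subtracts 2. So all $R_j$ have weight $\ge3$, and their diagonal parts are $\cO(|\xi|^2)$.

Finally, with $v=\xi-\xi'$, \eqref{NFest} gives
$$\widehat P(\xi)-\widehat P(\xi')=(f'(0)+\cO(r))v_1+i\eps\,\alpha\cdot v+\cO(\eps r^{1/5}|v|).$$
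Since \eqref{div} holds for all real vectors, \eqref{sep} follows.
\end{proof}

\section{The global problem}\label{S6}

We use the same $\sigma$ and $r$ for the finitely many active components, and add an index $K$ when needed. Let $\cL_K'=\{\xi\in\cL_K;\ |\xi|<r'\}$, and define
$$
J:L^2(M)\to\bigoplus_K\C^{\cL_K'},\qquad Ju=\big((W_K\cF_Ku)|_{\cL_K'}\big)_K .
$$
Let $\widehat D$ be the diagonal matrix with entries $\widehat P_K(\xi)$, $\xi\in\cL_K'$. On $\cL_K'$ we have $\Theta^{-1}\le e^{\delta/h}$. So by \eqref{intertw},
\begin{equation}\label{J1}
\|J\|\le e^{\cO(\delta)/h},\qquad\|(JP_\eps-\widehat DJ)u\|\le e^{(\cO(\delta)-\gamma)/h}\|u\| .
\end{equation}

\begin{prop}\label{Jprop}
For $r$ small and then $C$ large, $J$ has a right inverse of norm at most $e^{\cO(\delta)/h}$, and
\begin{equation}\label{J2}
\|u\|\le e^{\cO(\delta)/h}\big(\|Ju\|+\|(P_\eps-z)u\|\big),\qquad z\in\cR_C .
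\end{equation}
\end{prop}

\begin{proof}
\emph{The right inverse.} Let $v$ be supported in $\cL_K'$, with $\|v\|=1$. Conjugating by $\Theta^{-1}$, we get
$$|(W^{-1}v)(\xi)|\le e^{(\cO(r^{6/5})+\sigma r'-\sigma|\xi|)/h}.$$
Let $v'$ be the restriction of $W^{-1}v$ to $|\xi|<2r'$. Since $r^{6/5}\ll r'$, we have $Wv'=v+o(1)$. The function $g=\sum v'(\xi)e_\xi$ satisfies $|g|_{b_0}\le e^{\cO(r'\log(1/r))/h}$, which is at most $e^{\cO(\delta)/h}$. By Proposition \ref{known} (ii), $\|\cS_Kg\|\le e^{\cO(\delta)/h}$ and $J\cS_Kg=v+o(1)$. This gives an approximate right inverse, and a Neumann series makes it exact.

\emph{The estimate near an active component.} We claim that $|\widehat P(\xi)-z|\ge\eps r'/\cO(1)$ for $\xi\in\cL_r$ with $|\xi|\ge r'$. Let $C_1$ be a large constant. If $|\xi_1|\ge r'/C_1$, the real part is at least $r'/\cO(1)$ in modulus. Otherwise $|\Re\alpha\cdot\xi|\ge r'/\cO(1)$, and we use that
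$$\Im(\widehat P(\xi)-z)=\eps\big(\Re\alpha\cdot\xi+\cO(r^{6/5})+o(1)\big).$$
This proves the claim.

Put $X=\|Ju\|+\|(P_\eps-z)u\|+e^{-\gamma/h}\|u\|$. The claim and \eqref{intertw} give $\|\Theta W\cF u\|\le e^{\cO(\delta)/h}X$. Hence
$$|\cF u(\xi)|\le e^{\cO(\delta)/h}X,\qquad|\xi|<r'.$$
Let $b=r^2$. On $Y_b$, the modes of $\cT u$ with $|\xi|<r'$ add up to at most $e^{\cO(\delta)/h}X$. By the Cauchy inequalities in $Y_{4b}$, any single mode is bounded on $Y_b$ by $\cO(1)e^{(\cO(b^2)-b|\xi|)/h}\|u\|$. Since $b\ll r'$, the modes with $|\xi|\ge r'$ add up to at most $e^{-br'/2h}\|u\|$. Therefore
\begin{equation}\label{local}
|\cT u|_b\le e^{\cO(\delta)/h}\big(\|Ju\|+\|(P_\eps-z)u\|\big)+\cO(e^{-c'/h})\|u\|
\end{equation}
for some $c'>0$.

\emph{The global estimate.} By Proposition \ref{inactive}, \eqref{local} also holds, with other $b$ and $c'$, for each trajectory in $p^{-1}(0)$ outside the active components. The corresponding neighborhoods $V$ from Proposition \ref{known} (i) cover the compact set $p^{-1}(0)$. Choose a finite subcover and subordinate cutoffs $\chi_j$ whose sum is 1 near $p^{-1}(0)$. Then take $C$ large enough for all of them. Ellipticity gives
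$$\Big\|\Big(1-\sum\chi_j(x,hD)\Big)u\Big\|\le\cO_r(1)\|(P_\eps-z)u\|+\cO(h^\infty)\|u\|.$$
We add these estimates and absorb the terms $\cO(h^\infty)\|u\|$ to obtain \eqref{J2}.
\end{proof}

The following lemma takes the place of a Grushin problem.

\begin{lemma}\label{abstract}
Let $P$ be closed and densely defined, with $P-z$ Fredholm of index $0$ for $z$ in an open set $\cR$. Let $\widehat D$ be a diagonal matrix, and let $JJ^+=1$ with $\|J\|,\|J^+\|\le\mu$. Assume that
$$
\|(JP-\widehat DJ)u\|\le\theta\|u\|,\qquad\|u\|\le\mu(\|Ju\|+\|(P-z)u\|),\quad z\in\cR,
$$
and that $4\mu^2\theta\le1$. Let $\mathcal U$ be the union of the open discs of some radius $\ge4\mu\theta$ around the entries of $\widehat D$. Then $\Spec P\cap\cR\subset\mathcal U$. In each component of $\mathcal U$ with closure in $\cR$, $P$ and $\widehat D$ have the same number of eigenvalues, counted with algebraic multiplicity.
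\end{lemma}

\begin{proof}
Let $E$ be the bounded extension of $JP-\widehat DJ$, and put $P_t=P-tJ^+E$ for $0\le t\le1$. Then $JP_t-\widehat DJ=(1-t)E$. With $d=\dist(z,\Spec\widehat D)$, we get
$$
\|u\|\le\frac\mu d\big(\mu\|(P_t-z)u\|+\theta\|u\|\big)+\mu\|(P_t-z)u\|+\mu^2\theta\|u\| .
$$
So $P_t-z$ is injective, hence invertible, for $z\in\cR\setminus\mathcal U$. The rank of the Riesz projection of a component is thus independent of $t$.

For $t=1$ we have $JP_1=\widehat DJ$, so $\ker J$ is invariant. By density, $J$ maps the domain of $P$ onto the finite-dimensional space on which $\widehat D$ acts. Hence the restriction of $P_1-z$ to $\ker J$ has index 0. It is injective by the second hypothesis, and so invertible, for every $z\in\cR$. It follows that $J$ maps each spectral subspace of $P_1$ in $\cR$ bijectively onto that of $\widehat D$.
\end{proof}

Fix $r$ so small that all the terms $\cO(\delta)$ above are at most $\gamma/8$. By \eqref{J1} and Proposition \ref{Jprop}, the lemma applies with $\mu=e^{\gamma/8h}$, $\theta=e^{-3\gamma/4h}$ and the radius $e^{-\gamma/2h}$. Taking into account Proposition \ref{Gprop}, we have proved the main result, with $r_0=r'$ and $c_1=\gamma/2$.

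\begin{theo}\label{main}
Make the general assumptions of the introduction, including \eqref{HN}. Assume that every component of $\{p=0,\ \Re\aq=F_0\}$ is of type {\rm I} or {\rm II}. Then there are $r_0,c_1,C>0$ and, for each active component $K$, a function
$$
\widehat P_K(\xi)=f_{K,h}(\xi_1)+\eps\,G_K(\xi,\eps,h^N/\eps;h),\qquad|\xi|<r_0,
$$
such that the following holds whenever $Ch^N\le\eps\le1/C$.

Let $\cL_K$ be the lattice \eqref{Ltor} if $K$ is a torus, and the half-lattice \eqref{Ltraj} if $K$ is a trajectory. Let $\mathcal U$ be the union of the open discs of radius $e^{-c_1/h}$ around the quasi-eigenvalues $\widehat P_K(\xi)$, for $K$ active, $\xi\in\cL_K$ and $|\xi|<r_0$.

\smallskip\noindent{\rm(a)} All eigenvalues of $P_\eps$ in the rectangle $|\Re z|<1/C$, $|\Im z-\eps F_0|<\eps/C$ belong to $\mathcal U$. In particular, there are none if no component is active.

\smallskip\noindent{\rm(b)} Each connected component of $\mathcal U$ with closure in the rectangle contains as many eigenvalues as quasi-eigenvalues, counted with multiplicity. Its diameter is $\cO(h^{-2}e^{-c_1/h})$. If there is only one active $K$, the discs are disjoint, and each disc with closure in the rectangle contains one simple eigenvalue.

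\smallskip\noindent{\rm(c)} The function $f_{K,h}=f+\cO(h)$ is real on the real axis and polynomial in $h$. It equals $f$ if $N=1$, or in the second case of \eqref{HN}. The function $G_K(\xi,\eps,\lambda;h)$ is holomorphic in $\xi$ and smooth in $(\eps,\lambda)$. It has a complete expansion in powers of $h$, with the leading term described in Proposition {\rm\ref{Gprop}}, and it is an analytic symbol if \eqref{symb} is one.
\end{theo}

\noindent\emph{Remark.} Suppose that $\aq$ is real and that all its critical trajectories in $p^{-1}(0)$ are non-degenerate extrema. Then the theorem applies to every $F_0$. By compactness, finitely many rectangles give the entire spectrum of $P_\eps$ in a fixed neighborhood of 0. If there are also saddles, we get all of it except for strips of arbitrarily small width, relative to $\eps$, around the saddle levels.

\section{Examples and limitations}\label{S7}

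On $\R^2$, let $H$, $L_1$, $L_3$ be the Weyl quantizations of
$$
\tfrac12(x^2+\xi^2),\qquad\tfrac12(x_1x_2+\xi_1\xi_2),\qquad\tfrac14(x_1^2+\xi_1^2-x_2^2-\xi_2^2).
$$
On the eigenspace $H=h(n+1)$, the operators $L_1/h$ and $L_3/h$ are two components of the spin $n/2$ representation. So for small complex $a,b$, the eigenvalues of $H-1+aL_1+bL_3$ are
\begin{equation}\label{spin}
h(n+1)-1+\sqrt{a^2+b^2}\;h(j-n/2),\qquad0\le j\le n .
\end{equation}

\smallskip\noindent\emph{The range of $\eps$.} Take $a=h^N$ and $b=i\eps$. The hypotheses of Theorem \ref{main} hold for every $F_0$, and the values of $\aq$ on $p^{-1}(0)$ fill $[-1/2,1/2]$. For $\eps\le h^N$, \eqref{spin} shows that the spectrum is real. The conclusion of the theorem therefore fails for $0<|F_0|\le1/2$. Next take $a=A\eps^2$ and $b=i\eps$, with $A$ large. The spectrum is then real at $\eps=1/A$. Both bounds in \eqref{range} are thus optimal, apart from the value of $C$.

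\smallskip\noindent\emph{The condition in case} I. Take $a=-\eps$ and $b=i\eps$, so that $q$ is the symbol of $L_3+iL_1$. The function $\Re\aq$ is the same as before, but $a^2+b^2=0$ and the spectrum is real. So the condition on $\Im\aq$ cannot be omitted for tori. The two extremal trajectories are inactive here, and the absence of spectrum at the edges agrees with part (a) of the theorem.

\smallskip\noindent\emph{Small perturbations.} On the round sphere, $P_0=-h^2\Delta-1$ satisfies \eqref{HN} for every $N$. With $N=3$ and $\eps=h^2$, the theorem describes the high eigenvalues of $-\Delta+iV$ with exponentially small errors. This holds for real analytic $V$, near the regular levels and the non-degenerate extreme levels of the averages of $V$ over great circles.

\smallskip\noindent\emph{Saddle points.} At a saddle, the local model is $\tau+i\eps x\xi$, and the divisors in \eqref{div} become $n_1+\eps n_2$. They vanish for some $n\neq0$ whenever $\eps$ is rational, so the proof of Proposition \ref{NF} does not apply. We have no result at such levels, for which we refer to \cite{HiSj3}.

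\end{document}
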